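\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,bm,mdframed}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\halt}{\mathsf{halt}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mB}{\mathsf{B}}

\begin{document}
\begin{frontmatter}

\title{Reachability with Bellman Operators\\ Is Undecidable in Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be the Bellman operator of a Markov decision process (MDP), and let
$\bm s,\bm t$ be rational vectors. Is $\Phi^n(\bm s)=\bm t$ for some $n$?
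Varonka and Watanabe decided this question in dimension two. They also decided it
in all dimensions unless $\bm t$ is the fixed point of $\Phi$ and $\bm s$ is
incomparable with it, and they left that case open.
We prove that it is undecidable. There is one MDP with four non-sink states for
which the initial vectors that reach the fixed point form a $\Sigma_1$-complete
set, under both the maximum and the minimum objective.
In a larger fixed dimension, the same holds for an MDP whose only nondeterminism
is a single choice between two actions; this is optimal.
Only dimension three remains open. We show that it contains a reachability
problem for one-dimensional expanding maps.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The reachability problem for a map $f$ asks whether the orbit of a rational
vector $\bm s$ under $f$ contains a rational vector $\bm t$.
For affine maps, Kannan and Lipton~\cite{KL} solved it in polynomial time.
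For \emph{piecewise affine maps (PAMs)}, Koiran, Cosnard and Garzon~\cite{KCG}
proved it undecidable already in the plane.

Bellman operators of Markov decision processes (MDPs) lie between these two
classes. They are piecewise affine, but they are also monotone, and convex or
concave. If the MDP has no end components, then every orbit converges to the
unique fixed point $\mu\Phi$. Reaching $\mu\Phi$ means that value iteration
becomes exact after finitely many steps.

Varonka and Watanabe~\cite{VW} introduced the reachability problem for these
operators under the name BOR. They proved it decidable when $\bm t\ne\mu\Phi$,
when $\bm s$ is comparable with $\mu\Phi$ in the componentwise order, when every
state has just one optimal action, and when the dimension is two. They left the
general case open, and we know of no later progress on it.
Their argument in the plane shows that an orbit near $\mu\Phi$ either becomes
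comparable with $\mu\Phi$ within two steps or never reaches it. In dimension
three there is no such bound.

\begin{example}\label{ex:intro}
Put $\rho=x_1+4x_2+4x_3$ and consider the Bellman operator
\[
\Phi(\bm x)=\frac14\begin{pmatrix}1\\1\\1\end{pmatrix}
+\frac1{18}\begin{pmatrix}
\min(9x_1,\ \rho)\\ \min(6x_1+3x_2,\ \rho)\\ \min(4x_1+4x_2+x_3,\ \rho)
\end{pmatrix},
\]
whose fixed point is $(\frac12,\frac12,\frac12)$. Start at
$\mu\Phi+\frac12\,(y^2,\,y(y-1),\,(y-1)^2)$ with $y=2\cdot3^{-n}$ and $n\ge1$.
Each step triples $y$ and rescales the deviation from $\mu\Phi$, until
$y=\frac23$; the next step lands on $\mu\Phi$. So the orbit is incomparable with
$\mu\Phi$ for $n$ iterates and then reaches it.
\end{example}

The example counts down. We show that one more state is enough to compute.

\subparagraph{Our Approach.}
A linear update with negative coefficients can be made monotone by adding a large
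common offset to all coordinates. This device is well known~\cite{Tur,BKNPS}, and
it is harmless when one only compares coordinates with each other. To reach
$\mu\Phi$, however, the offset must vanish exactly. Every step changes it, so its
initial value has to anticipate a computation of unknown length.

We arrange that the required offset is an explicit function of the current
counter value. A counter $n$ is stored near the point $(1,y,y^\ell)$ of a convex
curve, where $y=\beta^{-n}$, and the last coordinate serves as the offset.
Convexity also makes all states of the MDP select the same update, although each
state chooses its action separately. A fourth coordinate, together with a change
of the exponent $\ell$, lets us multiply the counter by a constant.

\subparagraph{Contributions.}
We prove that BOR is undecidable in every dimension $d\ge4$, for both objectives.
The MDP is fixed and the target is its fixed point, so the initial vector is the
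only input. The result holds for discounted MDPs with any rational discount
factor.

We also determine how much nondeterminism is needed. Without any choice of
actions the operator is affine and BOR is decidable. We show that one state with
two actions already makes it undecidable, in a fixed but large dimension.

Together with~\cite{VW}, this settles every dimension except $d=3$, which we do
not resolve. We show that an algorithm for $d=3$ would solve reachability for a
class of one-dimensional PAMs for which we know no algorithm.

\subparagraph{Organization.}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation and turns families of non-negative
matrices into MDPs.
\item Section~\ref{sec:four} proves undecidability in dimension four
(Theorem~\ref{thm:four}).
\item Section~\ref{sec:two} proves undecidability with a single binary choice
(Theorem~\ref{thm:two}).
\item Section~\ref{sec:three} gives the reduction to dimension three
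(Proposition~\ref{prop:three}).
\item Section~\ref{sec:related} compares our methods with earlier work.
\end{itemize}

\section{Background}\label{sec:prelim}

\subsection{Preliminary}

We use the conventions of~\cite{VW}. An MDP of \emph{dimension} $d$ has states
$s_1,\dots,s_d$ and two sinks, the target $t$ and the failure state $s_-$. Each
$s_i$ has a finite non-empty set $Act_i$ of actions, and each $\alpha\in Act_i$
has a rational probability distribution $\prob(s_i,\alpha,\cdot)$ on the states.
The sinks have no actions.

\begin{definition}[Bellman operator]
For $\alpha\in Act_i$ let
$L_\alpha(\bm x)=\sum_{j=1}^d\prob(s_i,\alpha,s_j)\,x_j+\prob(s_i,\alpha,t)$.
The operators $\Phi_{\max},\Phi_{\min}\colon[0,1]^d\to[0,1]^d$ are given by
\[
\Phi_{\max}(\bm x)_i=\max_{\alpha\in Act_i}L_\alpha(\bm x),\qquad
\Phi_{\min}(\bm x)_i=\min_{\alpha\in Act_i}L_\alpha(\bm x).
\]
\end{definition}

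An \emph{end component} is a non-empty set of states, with a non-empty set of
their actions, that is closed and strongly connected under these actions. In the
MDPs that we construct, every action leads to a sink with positive probability.
They therefore have no end components, and their Bellman operators are
contractions in the maximum norm $\|\cdot\|$. We write $\mu\Phi$ for the unique
fixed point of $\Phi$.

Inequalities and minima of vectors are componentwise. Two vectors are
\emph{incomparable} if neither is below the other. The all-ones vector is
$\bm1$. A matrix is \emph{stochastic} if it is non-negative and its rows sum
to~$1$. A set is \emph{$\Sigma_1$-complete} if it is recursively enumerable and
every recursively enumerable set many-one reduces to it.

\subsection{Target problem}

\begin{mdframed}
\textbf{Problem BOR}~\cite{VW}.
The input is an MDP of dimension $d$ without end components, an operator
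$\Phi\in\{\Phi_{\max},\Phi_{\min}\}$, and vectors
$\bm s,\bm t\in([0,1]\cap\QQ)^d$. Decide whether $\Phi^n(\bm s)=\bm t$ for some
$n\in\NN$.
\end{mdframed}

The positive instances are recursively enumerable, since iterates can be computed
exactly. Varonka and Watanabe reduce the case $\bm t=\mu\Phi$ to a question about
a minimum or maximum of linear maps. We need the converse reduction.

\begin{lemma}\label{lem:mdp}
Let $M_1,\dots,M_k$ be non-negative rational $d\times d$ matrices, and let
$F(\bm v)=\min_j M_j\bm v$. Let $\lambda>0$ be a rational such that all row sums
of the matrices $\lambda M_j$ are less than $1$. Then one can construct an MDP of
dimension $d$ without end components, in which $s_i$ has one action for each
distinct $i$-th row of the $M_j$, such that
$\mu\Phi_{\min}=\mu\Phi_{\max}=\frac12\bm1$ and
\[
\Phi_{\min}^n(\tfrac12\bm1+\bm v)=\tfrac12\bm1+\lambda^nF^n(\bm v),\qquad
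\Phi_{\max}^n(\tfrac12\bm1-\bm v)=\tfrac12\bm1-\lambda^nF^n(\bm v)
\]
for all $n\in\NN$ and all $\bm v$ with $\|\bm v\|\le\frac12$.
\end{lemma}

\begin{proof}
The action $\alpha$ of a row $\bm r$ moves to $s_j$ with probability
$\lambda r_j$, and to each of the two sinks with probability
$\frac12(1-\lambda\,\bm r\cdot\bm1)>0$. Then
$L_\alpha(\frac12\bm1\pm\bm v)=\frac12\pm\lambda\,\bm r\cdot\bm v$. This gives
the identities for $n=1$ and shows that $\frac12\bm1$ is fixed. The general case
follows by induction, because $F(c\bm v)=cF(\bm v)$ for $c>0$.
\end{proof}

Any rational vector can be scaled to have norm at most $\frac12$. So the question
whether $F^n(\bm v)=\bm0$ for some $n$ reduces to BOR for either objective.

\section{An Undecidable Case $d=4$}\label{sec:four}

We first simulate a counter machine by linear rules on four registers, with the
choice of rule made from outside. We then find coordinates in which all rules are
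stochastic and the correct rule gives the smallest value in every coordinate.

\subsection{Multiplicative machines}

\begin{definition}
A \emph{multiplicative machine} consists of a finite set $Q$, a multiplier
$m_q\in\{1,2,3,\frac52,\frac53\}$ for each $q\in Q$, and a map
$\delta\colon Q\times\ZZ_6\to Q\cup\{\halt\}$. On a pair $(q,N)$, where $N$ is a
positive integer, the machine halts if $\delta(q,N\bmod6)=\halt$. Otherwise it
moves to $(\delta(q,N\bmod6),\,m_qN)$. A pair is \emph{admissible} if the run
from it produces only integers.
\end{definition}

The next lemma is a variant of the prime encodings of Minsky~\cite{Min} and
Conway~\cite{Con}. The prime $5$ is there only to keep all multipliers at
least~$1$.

\begin{lemma}\label{lem:machine}
There is a multiplicative machine with the following property. For every
recursively enumerable set $U\subseteq\NN$ there is a computable map from $\NN$
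to admissible pairs such that the machine halts from the image of $i$ if and only
if $i\in U$.
\end{lemma}

\begin{proof}
There is a two-counter machine whose halting problem, with the initial counter
values as input, is $\Sigma_1$-complete~\cite[Chapter~14]{Min}. Its instructions
are increments, conditional decrements and halting. Represent counter values
$(a,b)$ by any number $N=2^a3^b5^c$.

An increment becomes a state with multiplier $2$ or $3$. A conditional decrement
of the first counter becomes a state with multiplier $1$ that inspects the parity
of $N$. If $N$ is odd, it takes the zero branch. If $N$ is even, it passes to an
auxiliary state with multiplier $\frac52$, which continues with the other branch.
The second counter is treated in the same way, using divisibility by $3$ and the
multiplier $\frac53$. The halting instruction becomes a state with multiplier $1$
on which $\delta$ is constantly $\halt$. All pairs met in the simulation are
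admissible.
\end{proof}

We fix this machine from now on. We also use a large integer $\beta$ that is a
sixth power, so that every $\beta^{m_q}$ is an integer. The notation $O(\cdot)$
hides constants that depend only on the machine. For vectors, matrices and linear
forms it is meant entrywise.

\subsection{A simulation with four registers}\label{sec:rules}

The registers are $(u,b,z,g)$. Let $(q,N)$ be the current pair, and put $m=m_q$
and $w=\beta^{-N}$. One step of the machine takes two \emph{sweeps}, each of which
counts $n$ down from $N$ to $0$. At the start, the registers contain $w$ and
$w^2$. The first sweep saves $w$ in low-order terms of $u$ and $b$ while it builds
$w^{2m}$ in $z$. The second sweep saves $w^{2m}$ in $u$ while it builds $w^m$ in
$z$. We end with $w^m$ and $w^{2m}$, which is what the next step needs.

\subparagraph{Modes and configurations.}
For $q\in Q$ and $r\in\ZZ_6$ there is a \emph{mode} $\mA(q,r)$, with
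\emph{exponent} $\ell=2$. If $\delta(q,r)\ne\halt$, there is also a mode
$\mB(q,r)$, with exponent $\ell=2m_q$. Thus $2\le\ell\le6$ in every mode.

Let $(q,N)$ be admissible and $0\le n\le N$. Put
\[
m=m_q,\qquad w=\beta^{-N},\qquad y=\beta^{-n},\qquad
\kappa=\frac1{(2m-1)\beta^2}.
\]
The \emph{configurations} are the following vectors, each with its mode:
\begin{align*}
\bm c_{\mA}(q,N,n)&=\bigl(1+2w/\beta,\ (1+w/\beta)\,y,\ (w/y)^{2m},\ y^2\bigr)
&&\text{in }\mA(q,N-n),\\
\bm c_{\mB}(q,N,n)&=\bigl(1+\kappa w^{2m},\ y,\ (w/y)^{m},\ y^{2m}\bigr)
&&\text{in }\mB(q,N).
\end{align*}
The second argument of a mode is taken modulo $6$, and $\bm c_{\mB}$ is defined
only when its mode exists.

\subparagraph{Rules.}
Each mode has a \emph{loop} rule and an \emph{exit} rule. A rule is a linear map
of $(u,b,z,g)$ together with a target mode. Below, $m=m_q$.
\begin{enumerate}
\item The loop of $\mA(q,r)$ has target $\mA(q,r+1)$ and value
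\[(u,\ \beta b,\ \beta^{-2m}z,\ \beta^2g).\]
\item If $\delta(q,r)\ne\halt$, the exit of $\mA(q,r)$ has target $\mB(q,r)$ and
value
\[\bigl(2b-u+\kappa z,\ \beta(u-b),\ 2b-u,\ \beta^2(g-2b+u)+z\bigr).\]
\item If $\delta(q,r)=\halt$, the exit of $\mA(q,r)$ has target $\mA(q,r)$ and
value
\[\bigl(0,\ 0,\ 0,\ \beta^2(g-2b+u)\bigr).\]
\item The loop of $\mB(q,r)$ has target $\mB(q,r)$ and value
\[(u,\ \beta b,\ \beta^{-m}z,\ \beta^{2m}g).\]
\item The exit of $\mB(q,r)$ has target $\mA(\delta(q,r),0)$ and value
\[\bigl(b+2z/\beta,\ z+(2m-1)\beta(u-b),\ b,\ \beta^2(g-2mb+(2m-1)u)\bigr).\]
\end{enumerate}
The \emph{correct} rule for a configuration is the loop of its mode if $n\ge1$,
and the exit of its mode if $n=0$.

\begin{lemma}\label{lem:sim}
Let $(q,N)$ be admissible. Start from $\bm c_{\mA}(q,N,N)$ and repeatedly apply
the correct rule. If the machine halts from $(q,N)$, the sequence passes through
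finitely many configurations and then reaches $\bm0$. Otherwise it consists of
configurations forever. Whenever a rule produces a configuration, its mode is the
target of the rule.
\end{lemma}

\begin{proof}
A loop replaces $y$ by $\beta y$, hence $n$ by $n-1$, and updates the mode as
required. The first sweep therefore ends in mode $\mA(q,N)$ at
\[(u,b,z,g)=(1+2w/\beta,\ 1+w/\beta,\ w^{2m},\ 1).\]
Here $2b-u=1$, $\beta(u-b)=w$ and $g-2b+u=0$. If the machine halts at $(q,N)$,
rule~3 gives $\bm0$. Otherwise rule~2 gives
$(1+\kappa w^{2m},w,1,w^{2m})=\bm c_{\mB}(q,N,N)$.

Put $w'=w^m=\beta^{-mN}$. The second sweep ends at
$(1+\kappa w'^2,\,1,\,w',\,1)$. Here $(2m-1)(u-b)$ and $g-2mb+(2m-1)u$ both equal
$w'^2/\beta^2$. So rule~5 gives
\[
\bigl(1+2w'/\beta,\ (1+w'/\beta)\,w',\ 1,\ w'^2\bigr)=\bm c_{\mA}(q',mN,mN),
\]
where $q'=\delta(q,N\bmod6)$. The pair $(q',mN)$ is the admissible successor of
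$(q,N)$, and the claim follows by induction.
\end{proof}

\subparagraph{Large $\beta$.}
For a rule $R$, let $\Lambda_R\ge\beta^2$ be the coefficient of $g$ in its last
component, and put $\hat R=R/\Lambda_R$. If the mode of $R$ has exponent $\ell$,
define the \emph{guard} of $R$ as the linear form
\[
f_R=\begin{cases}g&\text{if $R$ is a loop},\\
g-\ell b+(\ell-1)u&\text{if $R$ is an exit}.\end{cases}
\]
Guards do not depend on $\beta$. The guard of an exit vanishes on the tangent to
the curve $(u,b,g)=(1,y,y^\ell)$ at $y=1$. Let $\bm e=(0,0,0,1)^\top$.

\begin{lemma}\label{lem:est}
Let $\beta\ge2$.
\begin{enumerate}
\item Every rule satisfies $\hat R\bm e=\bm e$ and
$\hat R=\bm e f_R+O(1/\beta)$.
\item Every configuration has $1\le u\le2$ and $0<b,z,g\le2$. It equals
$(1,\varepsilon,z,\varepsilon)+O(1/\beta)$, where $\varepsilon=1$ if $n=0$ and
$\varepsilon=0$ if $n\ge1$.
\end{enumerate}
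\end{lemma}

\begin{proof}
In each of the five rules, the first three components do not involve $g$ and have
coefficients of absolute value at most $5\beta$. The last component is
$\Lambda_Rf_R$, with an extra term $z$ in rule~2. This proves the first item. The
second follows from $0<w\le y\le1$ and $\kappa\le\beta^{-2}$, since $y=1$ for
$n=0$ and $y\le1/\beta$ for $n\ge1$.
\end{proof}

\subsection{From rules to actions}

We store the mode in the same four registers, as a position on a parabola. For
$p\in\ZZ$ let
\[S_p(u,b,z,g)=(u,\ b+pu,\ z,\ g+2pb+p^2u).\]
Then $S_pS_{p'}=S_{p+p'}$ and $S_p\bm e=\bm e$. Assign distinct positive multiples
$p_\omega$ of $10$ to the modes $\omega$. For a configuration $\bm c$ in mode
$\omega$, put $\tilde{\bm c}=S_{p_\omega}\bm c$. For a rule $R$ of mode $\omega'$,
put $\tilde f_R=f_R\circ S_{-p_{\omega'}}$.

\begin{lemma}\label{lem:guard}
If $R$ is any rule, of any mode, other than the correct rule for a configuration
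$\bm c$, then $\tilde f_R(\tilde{\bm c})\ge1-O(1/\beta)$.
\end{lemma}

\begin{proof}
Let $\omega$ and $\omega'$ be the modes of $\bm c$ and $R$. By
Lemma~\ref{lem:est}, we may replace $\bm c$ by $(1,\varepsilon,z,\varepsilon)$ at
a cost of $O(1/\beta)$. Since $\varepsilon^2=\varepsilon$, the map
$S_{p_\omega-p_{\omega'}}$ sends this vector to $(1,X,z,X^2)$, where
$X=\varepsilon+p_\omega-p_{\omega'}$. On that vector the guard $f_R$ equals
\[
X^2\quad\text{for a loop},\qquad (X-1)(X-\ell+1)\quad\text{for an exit}.
\]
If $\omega\ne\omega'$, then $|X|\ge9$, and both values are at least $1$ because
$2\le\ell\le6$. If $\omega=\omega'$, then a wrong loop has $X=1$ and value $1$,
while a wrong exit has $X=0$ and value $\ell-1\ge1$.
\end{proof}

Next we change coordinates by the invertible map
\[
T(u,b,z,g)=\bigl(g+Ku,\ g+Kb,\ g+Kz,\ g-K(u+b+z)\bigr),
\]
which satisfies $T\bm e=\bm1$. Each $\tilde f_R$ has the form
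$g+k_1u+k_2b+k_3z$. It therefore equals $\bm\pi_RT$ for the row vector
$\bm\pi_R$ with entries
\[
\pi_4=\frac14-\frac{k_1+k_2+k_3}{4K},\qquad
\pi_i=\pi_4+\frac{k_i}K\quad(i=1,2,3).
\]
Fix an integer $K>0$ so large that all entries of all $\bm\pi_R$ are at least
$\frac18$, and that $K$ exceeds the last entry of every $\tilde{\bm c}$. By
Lemma~\ref{lem:est}, such a $K$ can be chosen independently of $\beta$.

For a configuration $\bm c$, and for a rule $R$ with mode $\omega$ and target
$\omega'$, define
\[
\bm v(\bm c)=T\tilde{\bm c},\qquad
M_R=T\,S_{p_{\omega'}}\,\hat R\,S_{-p_\omega}\,T^{-1}.
\]
Put $\bm v(\bm0)=\bm0$ and $F(\bm v)=\min_RM_R\bm v$. The entries of
$\tilde{\bm c}$ are positive and the first is at least $1$. So the first entry of
$\bm v(\bm c)$ is positive and, by the choice of $K$, the last is negative. In
particular, $\bm v(\bm c)$ is incomparable with $\bm0$.

\begin{proposition}\label{prop:step}
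For all sufficiently large $\beta$, every $M_R$ is a stochastic matrix with
positive entries. Moreover, if $R$ is the correct rule for a configuration
$\bm c$, then $F(\bm v(\bm c))=\bm v(R\bm c)/\Lambda_R$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:est} and the identities $S_p\bm e=\bm e$ and $T\bm e=\bm1$ give
\[M_R\bm1=\bm1,\qquad M_R=\bm1\bm\pi_R+O(1/\beta).\]
The entries of $\bm\pi_R$ are at least $\frac18$, so the first claim follows.

The vectors $\bm v(\bm c)$ are $O(1)$. For the correct rule $R$,
Lemma~\ref{lem:sim} gives
\[M_R\bm v(\bm c)=\bm v(R\bm c)/\Lambda_R=O(\beta^{-2}).\]
For every other rule $R'$, Lemma~\ref{lem:guard} gives
\[
M_{R'}\bm v(\bm c)=\tilde f_{R'}(\tilde{\bm c})\,\bm1+O(1/\beta)
\ \ge\ \bigl(1-O(1/\beta)\bigr)\bm1.
\]
These estimates are uniform in $\bm c$. So for large $\beta$ the correct rule
attains the minimum in all four coordinates, for all configurations.
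\end{proof}

\begin{theorem}\label{thm:four}
There is an MDP of dimension $4$ without end components such that, for
$\Phi=\Phi_{\max}$ and for $\Phi=\Phi_{\min}$, the set
\[
\{\bm s\in([0,1]\cap\QQ)^4:\ \Phi^n(\bm s)=\mu\Phi\text{ for some }n\}
\]
is $\Sigma_1$-complete. Hence BOR is undecidable for each objective in every
dimension $d\ge4$.
\end{theorem}

\begin{proof}
Fix $\beta$ as in Proposition~\ref{prop:step}. Apply Lemma~\ref{lem:mdp} to the
matrices $M_R$, with any rational $\lambda\in(0,1)$.

Given an admissible pair $(q,N)$, compute the rational vector
$\bm v=\bm v(\bm c_{\mA}(q,N,N))$. By Proposition~\ref{prop:step}, the iterates
$F^n(\bm v)$ are positive multiples of the images under $\bm v(\cdot)$ of the
sequence in Lemma~\ref{lem:sim}. Thus they reach $\bm0$ if the machine halts, and
they remain incomparable with $\bm0$ if it does not.

Choose a rational $c>0$ with $c\|\bm v\|\le\frac12$. Take
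$\bm s=\frac12\bm1+c\bm v$ for $\Phi_{\min}$, and $\bm s=\frac12\bm1-c\bm v$ for
$\Phi_{\max}$. Then $\bm s$ reaches $\mu\Phi$ if and only if the machine halts
from $(q,N)$, and Lemma~\ref{lem:machine} gives $\Sigma_1$-completeness.

For $d>4$, add isolated states with initial value $\frac12$ that move to each
sink with probability $\frac12$.
\end{proof}

In this proof $c$ may be arbitrarily small, so the theorem also holds for initial
vectors in any given neighbourhood of $\mu\Phi$. Since the $M_R$ are stochastic,
$\Phi$ is also the Bellman operator of a four-state discounted MDP with discount
factor $\lambda$ and constant reward $(1-\lambda)/2$.

\begin{corollary}
For the MDP of Theorem~\ref{thm:four} and either objective, it is undecidable
whether $\Phi^n(\bm s)\le\mu\Phi$ for some $n$, and whether
$\Phi^n(\bm s)\ge\mu\Phi$ for some $n$. No computable function of $\bm s$ bounds
the number of steps to $\mu\Phi$ for all $\bm s$ that reach it.
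\end{corollary}

\begin{proof}
Each orbit in the reduction either reaches $\mu\Phi$ or stays incomparable with
it forever. A computable bound would decide the set in Theorem~\ref{thm:four}.
\end{proof}

\section{Bellman Operators with Two Pieces}\label{sec:two}

We now trade dimension for nondeterminism. Write $[a]_+=\max(a,0)$, applied
componentwise to vectors. We pass from the rules of Section~\ref{sec:rules} to a
vector recurrence with $[\,\cdot\,]_+$, then to a scalar recurrence, and finally
to an MDP. Throughout, we keep track of the sum of all terms of a halting
sequence. This sum supplies the initial offset in the last step.

\subsection{A recurrence with a known sum}

\begin{lemma}\label{lem:net}
There is a number $k$ such that for every rational $\epsilon>0$ there is a matrix
$W\in\QQ^{k\times k}$, with entries in $[-\epsilon,\epsilon]$, that has the
following property. From an admissible pair one can compute
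$\bm y_0\in\QQ_{\ge0}^k$ and $\sigma\in\QQ$ such that the sequence
$\bm y_{n+1}=[W\bm y_n]_+$ behaves as follows.
\begin{enumerate}
\item If the machine does not halt, then $\bm y_n\ne\bm0$ for all $n$.
\item If it halts, then $\bm y_n=\bm0$ for all large $n$, and
$\sum_n\bm1\cdot\bm y_n=\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Run the sequence of Lemma~\ref{lem:sim} with the normalised rules $\hat R$ in
place of $R$. Write its terms as $(\bm x_n,g_n)$, where $\bm x_n=(u_n,b_n,z_n)$.
Each term is a positive multiple of a configuration, or is $\bm0$ after halting.
Put $\psi_n=g_n+u_n$.

Since $\hat R\bm e=\bm e$, both $\bm x_{n+1}$ and $\psi_n-\psi_{n+1}$ are linear
in $\bm x_n$ for each rule. In mode $\omega$, write
\[
\psi_n-\psi_{n+1}=\begin{cases}
\chi_\omega(\bm x_n)&\text{for the loop},\\
\chi_\omega(\bm x_n)+\Delta_\omega(\bm x_n)&\text{for the exit}.
\end{cases}
\]
By Lemma~\ref{lem:est}, these linear forms satisfy
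\[\chi_\omega=u+O(1/\beta),\qquad \Delta_\omega=\ell b-(\ell-1)u+O(1/\beta).\]
Let $\beta$ be large. On a configuration of mode $\omega$ we then have
$\chi_\omega\ge\frac12$. We also have $\Delta_\omega\ge\frac12$ if the exit is
correct, and $\Delta_\omega\le-\frac12$ if the loop is correct. The entries of a
configuration lie in $[0,2]$. Hence, for $i=1,2,3$,
\begin{equation}\label{eq:signs}
\chi_\omega\pm\tfrac14x_i\ge0,\qquad
\Delta_\omega\pm\tfrac14x_i\ \begin{cases}
\ge0&\text{if the exit is correct},\\ \le0&\text{if the loop is correct}.
\end{cases}
\end{equation}
These inequalities also hold for positive multiples of configurations.

Let $\bm X_n$ have one block $\bm x^\omega\in\QQ^3$ for each mode $\omega$. The
block of the current mode is $\bm x_n$, and all other blocks are zero. Let $C$ be
the matrix whose rows are the forms
\[
\chi_\omega(\bm x^\omega)\pm\tfrac14x^\omega_i,\qquad
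\Delta_\omega(\bm x^\omega)\pm\tfrac14x^\omega_i
\]
for all $\omega$, all $i$ and both signs. Its number $k$ of rows is twelve times
the number of modes, and $C=O(1)$. Put $\bm y_n=[C\bm X_n]_+$.
By~\eqref{eq:signs},
\begin{equation}\label{eq:sum}
\bm1\cdot\bm y_n=6(\psi_n-\psi_{n+1}).
\end{equation}

The two $\chi$-entries of $\bm y_n$ with indices $\omega,i$ differ by
$\frac12x_i^\omega$. The two $\Delta$-entries differ by $\frac12\xi_i^\omega$,
where $\bm\xi^\omega=\bm x^\omega$ if step $n$ uses the exit of $\omega$, and
$\bm\xi^\omega=\bm0$ otherwise. So $\bm x^\omega$ and $\bm\xi^\omega$ are fixed
linear functions of $\bm y_n$.

To obtain $\bm X_{n+1}$, apply the $\bm x$-part of the normalised loop of each
mode $\omega$ to $\bm x^\omega-\bm\xi^\omega$, and that of its normalised exit to
$\bm\xi^\omega$. Then add each result to the block of the corresponding target.
These $\bm x$-parts are $O(1/\beta)$. Hence $\bm X_{n+1}=D\bm y_n$ for a fixed
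matrix $D=O(1/\beta)$. Take $W=CD$, with $\beta$ so large that its entries lie in
$[-\epsilon,\epsilon]$.

Before halting, the $\chi$-entries of $\bm y_n$ have a positive sum. After
halting, $\bm y_n=\bm0$ and $\psi_n=0$. By~\eqref{eq:sum}, we can take
$\sigma=6\psi_0$.
\end{proof}

\subsection{One maximum per step}

We evaluate the $k$ entries of $\bm y_n$ one after another, at times chosen so
that different pairs of entries are separated by different delays. Each entry is
produced three times. The spare copies let us suppress the output at all other
times.

\begin{lemma}\label{lem:scalar}
Let $H=4^{3k}$ and $J=7H$. Let $\epsilon>0$ be rational, and let
$W\in\QQ^{k\times k}$ have entries in $[-\epsilon,\epsilon]$. There are rationals
$\eta_1,\dots,\eta_J\in[-\epsilon,\epsilon]$ with the following property. For
every sequence $\bm y_{n+1}=[W\bm y_n]_+$ with $\bm y_0\ge\bm0$, there is a
sequence $(r_\tau)_{\tau\in\ZZ}$ such that
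\begin{equation}\label{eq:scalar}
r_\tau=\Bigl[\,\sum_{j=1}^J\eta_j\,r_{\tau-j}\Bigr]_+\qquad\text{for all }\tau>3H,
\end{equation}
and whose non-zero terms are the non-zero entries of $\bm y_0,\bm y_1,\dots$,
each repeated three times. The terms with $\tau\le3H$ are computable from
$\bm y_0$, and those with $\tau\le0$ vanish.
\end{lemma}

\begin{proof}
For $1\le i\le3k$ let $o_i=4^i$, and let $\nu(i)\in\{1,\dots,k\}$ be congruent to
$i$ modulo $k$. By uniqueness of base-$4$ expansions, a sum of at most three of
the $o_i$ determines its summands with multiplicity. In particular, the
differences $o_i-o_{i'}$ with $i\ne i'$ are pairwise distinct.

Put $P=5H$. Define $r_{nP+o_i}=(\bm y_n)_{\nu(i)}$ for $n\ge0$, and $r_\tau=0$
for all other $\tau$. Define the coefficients by $\eta_P=0$ and
\[
\eta_{P+o_i-o_{i'}}=\begin{cases}
\frac12W_{\nu(i)\nu(i')}&\text{if $i\ne i'$ and $\nu(i)=\nu(i')$},\\
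\frac13W_{\nu(i)\nu(i')}&\text{if $\nu(i)\ne\nu(i')$}.
\end{cases}
\]
Put $\eta_j=-\epsilon$ for the remaining $j\in[3H,7H]$, and $\eta_j=0$ for all
integers $j$ outside this interval.

Write $\tau>3H$ as $nP+\theta$ with $n\ge1$ and $-2H<\theta\le3H$. Then
$|\theta-o_i|<3H$ for all $i$, whereas $\eta_j\ne0$ requires $|j-P|\le2H$. So
only the entries of $\bm y_{n-1}$ contribute to the sum in~\eqref{eq:scalar}, and
this sum equals
\[Z=\sum_{i=1}^{3k}\eta_{P+\theta-o_i}\,(\bm y_{n-1})_{\nu(i)}.\]
If $\theta=o_a$ for some $a$, then $Z=(W\bm y_{n-1})_{\nu(a)}$, as required.

Suppose that $\theta$ is none of the $o_a$. We must show that $Z\le0$. Call $i$
\emph{special} if $\theta-o_i=o_a-o_b$ for some $a,b$. In that case
$b\notin\{i,a\}$, by the assumption on $\theta$. If no index is special, all
coefficients in $Z$ are at most $0$ and we are done.

Let $i$ be special, with $a,b$ as above. If $i'$ is special too, say
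$\theta-o_{i'}=o_{a'}-o_{b'}$, then
\[o_i+o_a+o_{b'}=o_{i'}+o_{a'}+o_b.\]
This forces $b=b'$, and then $i'\in\{i,a\}$. So at most two indices are special,
and their coefficients are at most $\epsilon/2$. Moreover $|\theta-o_i|<H$, so
$|\theta-o_{i'}|<2H$ for all $i'$. Hence every non-special index has coefficient
$-\epsilon$.

Let $Y$ be the largest entry of $\bm y_{n-1}$. The special indices contribute at
most $\epsilon Y$ in total. At least three indices carry the value $Y$, so one of
them is not special and contributes $-\epsilon Y$. All other contributions are at
most $0$. Thus $Z\le0$.
\end{proof}

\subsection{Restoring monotonicity}

\begin{theorem}\label{thm:two}
There is an MDP without end components, in which one state has two actions and
every other non-sink state has one, with the following property. For
$\Phi=\Phi_{\max}$ and for $\Phi=\Phi_{\min}$, the set of rational vectors whose
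orbit reaches $\mu\Phi$ is $\Sigma_1$-complete.
\end{theorem}

\begin{proof}
Take $k$ from Lemma~\ref{lem:net}, then $J$ from Lemma~\ref{lem:scalar}, and then
$\epsilon=2^{-J}/J$. Let $W$ and $\eta_1,\dots,\eta_J$ be given by these lemmas.
For $\bm v=(v_0,\dots,v_J)$ put
\[a(\bm v)=\frac{v_0}2+\frac1{2J}\sum_{j=1}^Jv_j,\]
and define $F$ by
\begin{align*}
F(\bm v)_0&=a(\bm v),\\
F(\bm v)_1&=\min\Bigl(a(\bm v),\
 a(\bm v)-\frac12\sum_{j=1}^J2^j\eta_j\,(v_0-v_j)\Bigr),\\
F(\bm v)_{j+1}&=a(\bm v)-\frac12(v_0-v_j)\qquad(1\le j<J).
\end{align*}
Since $|2^j\eta_j|\le1/J$, all these linear forms have non-negative coefficients.
The coefficients of each form sum to $1$. So $F$ is the minimum of two stochastic
matrices that differ in one row, and Lemma~\ref{lem:mdp} gives an MDP of the
required shape.

Given an admissible pair, take $\sigma$ from Lemma~\ref{lem:net} and $(r_\tau)$
from Lemma~\ref{lem:scalar}. Put
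\[
\sigma_\tau=3\sigma-\sum_{\tau'<\tau}r_{\tau'},\qquad
\gamma_\tau=\frac1{2J}\sum_{j=1}^J2^{-j}\sigma_{\tau-j}.
\]
Define $\bm v^\tau$ by $v^\tau_0=\gamma_\tau$ and
$v^\tau_j=\gamma_\tau-2^{-j}r_{\tau-j}$ for $1\le j\le J$. Then
$v^\tau_0-v^\tau_j=2^{-j}r_{\tau-j}$, and therefore
\[
\gamma_{\tau+1}=\gamma_\tau-\frac1{2J}\sum_{j=1}^J2^{-j}r_{\tau-j}=a(\bm v^\tau).
\]
Together with~\eqref{eq:scalar}, this gives $F(\bm v^\tau)=\bm v^{\tau+1}$ for
all $\tau>3H$. The vector $\bm v^{3H+1}$ is computable from the admissible pair.

If the machine halts, then $r_\tau$ is eventually zero and
$\sum_\tau r_\tau=3\sigma$. So $\sigma_\tau$, $\gamma_\tau$ and $\bm v^\tau$ are
eventually zero. Conversely, suppose that $\bm v^\tau=\bm0$ for some $\tau>3H$.
Then $r_{\tau-J},\dots,r_{\tau-1}$ vanish, and by~\eqref{eq:scalar} so do all
later terms. Hence some $\bm y_n$ is zero, and the machine halts.
Lemmas~\ref{lem:mdp} and~\ref{lem:machine} complete the proof.
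\end{proof}

The operators in Theorem~\ref{thm:two} have two affine pieces. This cannot be
improved, since reachability for affine maps is decidable~\cite{KL}. We have not
tried to optimise the dimension.

\section{The Remaining Case $d=3$}\label{sec:three}

The construction of Section~\ref{sec:four} uses three registers to count down and
the register $z$ to make the counter grow. We do not know how to dispense with
$z$. Three registers do, however, suffice to follow an expanding map of the
interval.

\begin{definition}
Let $I_1,\dots,I_k\subseteq[0,1]$ be closed intervals of positive length with
rational endpoints, such that the distance between any two of them is at least
the length of the longer one. Let $T_j\colon\RR\to\RR$ be affine with
$T_j(I_j)=[0,1]$. The partial map $T$ that equals $T_j$ on $I_j$, and is
undefined elsewhere, is called a \emph{separated expanding map}.
\end{definition}

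\begin{proposition}\label{prop:three}
The following problem reduces to BOR in dimension $3$, for either objective.
Given a separated expanding map $T$ and rationals $x,x_*\in[0,1]$, with $x_*$
outside the domain of $T$, is $T^n(x)=x_*$ for some $n$?
\end{proposition}

\begin{proof}
Put $\bm v(x)=(x^2,\ x(x-1),\ (x-1)^2)$; this vector is never zero. For
$a\in[0,1]$ we have $x-a=(1-a)x+a(x-1)$. So for $a,b\in[0,1]$, the product
$(x-a)(x-b)$ is a convex combination of the entries of $\bm v(x)$, with
coefficients independent of $x$.

Let $a=T_j^{-1}(0)$ and $b=T_j^{-1}(1)$. Then
\[
\bm v(T_jx)=\frac1{(b-a)^2}\bigl((x-a)^2,\ (x-a)(x-b),\ (x-b)^2\bigr)=M_j\bm v(x)
\]
for a non-negative rational matrix $M_j$ without zero rows. Let $\rho>0$ be the
distance from $x_*$ to the domain of $T$. In the same way we obtain such a matrix
$M_*$ with $M_*\bm v(x)=\rho^{-2}(x-x_*)^2\,\bm1$. Let $F$ be the minimum of
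$M_1,\dots,M_k,M_*$.

Suppose that $x\in I_j$. Then $T_jx\in[0,1]$, so $M_j\bm v(x)\le\bm1$. For
$i\ne j$, separation gives $T_ix\le-1$ or $T_ix\ge2$, so $M_i\bm v(x)\ge\bm1$.
Also $M_*\bm v(x)\ge\bm1$. Hence $F(\bm v(x))=\bm v(Tx)$.

Suppose that $x$ lies outside the domain. Then no $T_jx$ lies in $[0,1]$, so all
entries of all $M_j\bm v(x)$ are positive. If $x=x_*$, it follows that
$F(\bm v(x))=\bm0$. Otherwise all entries of $F(\bm v(x))$ are positive, and they
stay positive under further iteration because no matrix has a zero row.

Thus the orbit of $\bm v(x)$ under $F$ reaches $\bm0$ if and only if the orbit of
$x$ under $T$ reaches $x_*$. Now apply Lemma~\ref{lem:mdp}.
\end{proof}

Example~\ref{ex:intro} is the case $I_1=[0,\frac13]$, $T_1x=3x$ and
$x_*=\frac23$.

The problem in Proposition~\ref{prop:three} is a special case of reachability for
one-dimensional PAMs, which to our knowledge is still open. That problem is
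decidable for injective maps with two pieces~\cite{GKO}. It is also decidable
when no prime divides both the numerator of one slope and the denominator of
another~\cite{KP}. Neither result covers, for instance, a separated expanding map
with slopes $\frac{15}2$ and $\frac{14}3$.

\section{Related Work and Discussion}\label{sec:related}

The closest work is that of Varonka and Watanabe~\cite{VW}. Our instances lie
exactly in the case that their algorithms leave open. Theorem~\ref{thm:two} shows
that their result on unique optimal actions does not survive the addition of one
more optimal action. They also show that one can decide whether \emph{all}
initial vectors reach $\mu\Phi$. By Theorem~\ref{thm:four}, the same question for
a single initial vector is undecidable.

Balaji, Kiefer, Novotn\'y, P\'erez and Shirmohammadi~\cite{BKNPS} simulate counter
programs by value iteration. They prove that finding an optimal action for a
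horizon given in binary is EXPTIME-complete. To remove subtraction they use a
common offset, following Allender, Krebs and McKenzie~\cite{AKM}. Their reduction
ends with a comparison of two values, so it does not need to control the offset.
Proposition~\ref{prop:step} and the sum in Lemma~\ref{lem:net} provide the exact
control that BOR requires.

Two further ingredients come from the theory of probabilistic automata. Obtaining
stochastic matrices by adding a dominant matrix of rank one goes back to
Turakainen~\cite{Tur}. Turning an equality into a sign condition by squaring is
used in undecidability proofs for automata with few states~\cite{BC,Rote}. An
automaton applies one matrix to all states at once, whereas a Bellman operator
chooses each row separately. This is why we need the correct rule to win in every
coordinate.

The recurrence in Lemma~\ref{lem:net} is a recurrent neural network, and the
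simulation of machines by such networks is due to Siegelmann and
Sontag~\cite{SS}. The delays in Lemma~\ref{lem:scalar} are a standard Sidon-type
construction. Bell and Potapov~\cite{BP} proved that set-to-point reachability is
undecidable for general piecewise linear maps with two pieces.
Theorem~\ref{thm:two} concerns a single initial point and a monotone contraction.

Whether BOR is decidable for $d=3$ remains open. The matrices $M_j$ in
Proposition~\ref{prop:three} are symmetric squares of $2\times2$ matrices, and
Quartz, Shevchenko, De~Sterck and Liu~\cite{QSDL} recently proved that mortality
is undecidable for $2\times2$ integer matrices. Their theorem cannot be used here
as a black box. Mortality allows a free choice of the next matrix, while in our
reduction the next matrix is determined by the position of a point on the real
line. Finding undecidable instances with this kind of determinism would be one
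way to close the gap.

\end{document}
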